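\documentclass[10pt,a4paper]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{conj}{Conjecture}
\newtheorem{open}{Open Problem}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Bin}{Bin}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The Aldous--Cruz--Feng Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A distribution $\theta$ on a metric space defines a Markov chain which draws $k$ samples from $\theta$ and jumps to the $j$-th closest. Aldous, Cruz and Feng conjectured that on a finite space with distinct distances, repeatedly replacing $\theta$ by the stationary law of this chain almost always drives it onto one or two points. We disprove the conjecture for $(j,k)=(2,2)$ and for all $J \le j \le k-J$, where $J$ is an absolute constant. For $(j,k)=(1,2)$ we prove it on every finite metric space, and show that the limit is a point mass.
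\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{ACF1, ACF2} Aldous, Cruz and Feng introduced a family of maps $\pi_{j,k}$ on probability measures which can be defined over any compact metric space. The measure $\pi_{j,k}(\theta)$ is the stationary law of a chain which moves to the $j$-th closest of $k$ independent samples from $\theta$. Their simulations showed a surprising collapse. In the absence of symmetry, the iterates of $\pi_{j,k}$ concentrated on one or two points, and all other fixed points that they found were unstable. They conjectured that on finite spaces this is the general rule.

The rigorous results of \cite{ACF1}, as summarized in \cite{ACF2}, concern the chain itself and the fixed points of the maps. The chain converges at a rate depending only on $k$. The maps $\pi_{1,2}$ and $\pi_{2,2}$ have the same fixed points, and these have at most two atoms on the interval and on the leaves of a finite binary tree. We know of no earlier theorem on the limits of the iterates over a general finite space.

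This paper shows that the conjecture is false, for all but a bounded number of values of $j$ for each $k$. It also settles the basic case $k=2$, where the two maps behave differently despite having the same fixed points.

\subsection{Setup}
\label{sec:setup}

Let $(S,d)$ be a metric space with $n < \infty$ points. We write $P(S)$ for the simplex of probability measures on $S$ and $P^{\circ}(S)$ for those of full support. ``Almost every'' refers to Lebesgue measure on $P(S)$. We say that $S$ has \textbf{distinct distances} if its $\binom n2$ non-zero distances are all different.

Fix $k \ge 2$ and $1 \le j \le k$. For $\theta \in P(S)$, let $K_\theta(x,\cdot)$ be the law of the $j$-th closest to $x$ of $k$ independent samples from $\theta$, with ties broken uniformly at random. All $k$ samples may coincide, so
\begin{equation}
K_\theta(x,y) \ge \theta(y)^k . \label{eq:doeblin}
\end{equation}
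Hence $K_\theta$ has a unique stationary law $\pi_{j,k}(\theta)$, and $v \mapsto v(I-K_\theta)$ is invertible on
$$
H = \Big\{ v \in \R^S \colon \sum_y v(y) = 0 \Big\}.
$$
The entries of $K_\theta$ are polynomials in $\theta$. By Cramer's rule $\pi_{j,k}$ is therefore a rational map, smooth on the closed simplex. It preserves supports, and on measures carried by a subset of $S$ it agrees with the map defined by that subset.

\subsection{The Conjecture}

Point masses $\delta_s$ and the measures $\frac12(\delta_{s}+\delta_{s'})$ are fixed by every $\pi_{j,k}$. The following is stated in Section 5.1 of \cite{ACF2}.

\begin{conj}[Aldous--Cruz--Feng]
If $S$ is finite with distinct distances, then for almost every $\theta \in P(S)$ the iterates $\pi_{j,k}^t(\theta)$ converge as $t \to \infty$ to a measure of the form $\delta_s$ or $\frac12(\delta_{s}+\delta_{s'})$.
\end{conj}

Our first result proves this for the nearer of two samples, with a rate and without the assumption of distinct distances.

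\begin{theorem}
\label{thm:nearer}
Let $S$ be any finite metric space. For almost every $\theta \in P(S)$, the iterates $\pi_{1,2}^t(\theta)$ converge to a point mass.

More precisely, let $\theta$ be uniformly distributed on $P(S)$, and let $N$ be the first time at which $\pi_{1,2}^N(\theta)$ gives some point $s$ mass greater than $\frac23$. There are $C,c>0$, depending on $S$, such that $\Prb(N > T) \le Ce^{-cT}$ for all $T$. For all $t \ge 0$,
$$
\pi_{1,2}^{N+t}(\theta)(s) \ge 1 - 2^{-2^t}.
$$
\end{theorem}

For the farther of two samples the conjecture already fails on four points in the plane.

\begin{theorem}
\label{thm:farther}
For every $n \ge 4$ there is an $n$-point subset $S$ of the Euclidean plane with distinct distances, and a non-empty open set of $\theta \in P^{\circ}(S)$, for which $\pi_{2,2}^t(\theta)$ converges to a measure with exactly four atoms.
\end{theorem}

The limits in Theorem \ref{thm:farther} lie on an attracting segment of fixed points. For most pairs $(j,k)$ we obtain a single attracting fixed point.

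\begin{theorem}
\label{thm:stable}
There is an absolute constant $J$ with the following property. Whenever $J \le j \le k-J$, there are a finite metric space $S$ with distinct distances and at least seven points, and a fixed point $\varphi \in P^{\circ}(S)$ of $\pi_{j,k}$, such that $\pi_{j,k}^t(\theta) \to \varphi$ exponentially fast for all $\theta$ in a neighbourhood of $\varphi$.
\end{theorem}

The maps depend only on the order of the distances, so both families of counterexamples persist under small changes of the metric.

Our proof of Theorem \ref{thm:nearer} borrows two ideas from evolutionary game theory. The measure $d\theta/\prod_y \theta(y)$ is a standard tool for replicator equations \cite{HS}, and Cheung and Piliouras \cite{CP} used expansion of volume to study discrete-time learning in zero-sum games. Also, the equation for $\pi_{1,2}(\theta)$ contains a Volterra quadratic operator, and such operators are known to be invertible \cite{G}. We prove what we need directly. The additional work lies in controlling the passage to the stationary law, and in following orbits which approach the boundary of the simplex.

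\subsection{Overview}

In Section \ref{sec:volume} we show that $\pi_{1,2}$ is injective on $P^{\circ}(S)$ and expands a natural infinite measure. In Section \ref{sec:collapse} we combine this with an induction on the number of points to prove Theorem \ref{thm:nearer}.

In Section \ref{sec:farther} we prove Theorem \ref{thm:farther} by linearizing at the uniform measure on the corners of a rectangle. In Section \ref{sec:stable} we prove Theorem \ref{thm:stable} by building a space on which the chain nearly always steps around a cycle. Section \ref{sec:open} lists the cases that remain open.

\section{Volume Expansion}
\label{sec:volume}

In this section and the next we write $F = \pi_{1,2}$. Define a measure on $P^{\circ}(S)$ by
$$
\lambda_S(d\theta) = \frac{d\theta}{\prod_{y \in S} \theta(y)},
$$
where $d\theta$ is Lebesgue measure in any $n-1$ of the coordinates, and put
$$
\sigma(\theta) = 1 - \sum_y \theta(y)^2 \ge 1 - \max_y \theta(y).
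$$
The goal of this section is the following estimate.

\begin{prop}
\label{prop:volume}
The map $F$ is injective on $P^{\circ}(S)$, and for every Borel set $B \subset P^{\circ}(S)$,
$$
\lambda_S(F(B)) \ge \int_B e^{\sigma(\theta)/2} \, \lambda_S(d\theta).
$$
\end{prop}

\subsection{The Stationarity Equation}

Let $s_x(y,z) = \sgn\big(d(x,z) - d(x,y)\big)$, which is antisymmetric in $y$ and $z$. Summing over the values of the two samples gives
\begin{equation}
K_\theta(x,y) = \theta(y)\big(1 + a(x,y)\big), \qquad a(x,y) = \sum_z s_x(y,z)\theta(z). \label{eq:kernel}
\end{equation}
For $\pi \in P(S)$, let $A_\pi$ be the antisymmetric matrix $\sum_x \pi(x) s_x$. The measure $\pi = F(\theta)$ is characterized by
\begin{equation}
\pi(y) = \theta(y)\big(1 + (A_\pi \theta)(y)\big), \qquad y \in S. \label{eq:volterra}
\end{equation}

\begin{lemma}
\label{lem:injective}
$F$ is injective on $P^{\circ}(S)$.
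\end{lemma}

\begin{proof}
Suppose $F(\theta) = F(\theta') = \pi$. By \eqref{eq:volterra}, with coordinatewise division,
$$
\frac{\pi}{\theta} - \frac{\pi}{\theta'} = A_\pi(\theta - \theta').
$$
Take the scalar product with $\theta - \theta'$. The right side gives zero by antisymmetry, so
$$
\sum_y \pi(y) \frac{(\theta(y) - \theta'(y))^2}{\theta(y)\theta'(y)} = 0 .
$$
As $\pi$ has full support, $\theta = \theta'$.
\end{proof}

\subsection{Two Determinants}

Fix $\theta \in P^{\circ}(S)$ and write $\pi = F(\theta)$, $K = K_\theta$ and $A = A_\pi$. Let $F' \colon H \to H$ be the derivative of $F$ at $\theta$, acting on column vectors. Differentiating \eqref{eq:volterra} gives
\begin{equation}
(I - K^{\top}) F' = D \text{ on } H, \qquad \text{where } D = \diag(\pi/\theta) + \diag(\theta) A. \label{eq:derivative}
\end{equation}
We estimate the two determinants separately. In both cases we use the fact that a matrix $L$ with $\one^{\top} L = \one^{\top}$ preserves $H$ and acts as the identity on $\R^S/H$, so that $\det(L|_H) = \det L$.

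\begin{lemma}
\label{lem:detD}
$\det(D|_H) \ge \prod_y \pi(y)/\theta(y)$.
\end{lemma}

\begin{proof}
Since $\pi/\theta = \one + A\theta$, for every $v \in \R^S$ we have
$$
\one^{\top} D v = \one^{\top} v + v^{\top} A \theta + \theta^{\top} A v = \one^{\top} v .
$$
Therefore, with $W = \diag(\theta^2/\pi)$,
$$
\det(D|_H) = \det D = \det\big(I + W^{1/2} A W^{1/2}\big) \prod_y \frac{\pi(y)}{\theta(y)} .
$$
The matrix $W^{1/2} A W^{1/2}$ is real and antisymmetric. Its non-zero eigenvalues come in pairs $\pm \mathrm{i} b$ with $b$ real, and each pair contributes a factor $1 + b^2 \ge 1$.
\end{proof}

The strict expansion comes from the second determinant. It uses only one property of the metric, that each point is strictly closer to itself than to any other.

\begin{lemma}
\label{lem:detK}
$0 < \big|\det\big((I - K^{\top})|_H\big)\big| \le e^{-\sigma(\theta)/2}$.
\end{lemma}

\begin{proof}
The determinant is non-zero by Section \ref{sec:setup}. By \eqref{eq:kernel} we have $K = \one\theta^{\top} + M$, where $M(x,y) = \theta(y)a(x,y)$ and $M\one = 0$. Thus $K^{\top} = M^{\top}$ on $H$, and the determinant equals $\det(I - M)$.

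Let $z_1, \ldots, z_n$ be the eigenvalues of $M$. Since $a(x,x) = 1 - \theta(x)$,
$$
\sum_r z_r = \tr M = \sigma(\theta).
$$
Schur's inequality says that the squared moduli of the eigenvalues of a matrix sum to at most the sum of the squared moduli of its entries. Apply it to the matrix with entries $\sqrt{\theta(x)\theta(y)}\,a(x,y)$, which is similar to $M$. Since $|a(x,y)| \le 1 - \theta(y)$,
$$
\sum_r |z_r|^2 \le \sum_{x,y} \theta(x)\theta(y)a(x,y)^2 \le \sum_y \theta(y)(1 - \theta(y)) = \sigma(\theta).
$$
Finally $|1-z|^2 \le \exp(-2\operatorname{Re} z + |z|^2)$ for every complex $z$. Multiplying over the eigenvalues gives $|\det(I-M)|^2 \le e^{-\sigma(\theta)}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:volume}}

\begin{proof}
By \eqref{eq:derivative} and Lemmas \ref{lem:detD} and \ref{lem:detK},
$$
\frac{|\det F'|}{\prod_y \pi(y)} \ge \frac{e^{\sigma(\theta)/2}}{\prod_y \theta(y)} .
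$$
With Lemma \ref{lem:injective}, this shows that $F$ is a diffeomorphism of $P^{\circ}(S)$ onto its image. The change of variables formula finishes the proof.
\end{proof}

In particular, at any fixed point of $F$ other than a point mass, the derivative along the face carrying it has determinant of modulus greater than one. So every such fixed point is linearly unstable.

\section{Collapse to a Point Mass}
\label{sec:collapse}

The measure $\lambda_S$ is infinite, so Proposition \ref{prop:volume} does not by itself bring orbits to the vertices of the simplex. They could approach larger faces, or wander between them. We exclude this by a quantitative induction on $n$.

For $R \ge 1$, $\frac12 < \alpha < 1$ and integers $T \ge 0$, define
\begin{align*}
B_S(R) &= \{ \theta \in P(S) \colon \min_y \theta(y) \ge e^{-R} \}, \\
Z_S(\alpha,T) &= \{ \theta \in P(S) \colon \max_y F^t(\theta)(y) \le \alpha \text{ for all } 0 \le t \le T \}.
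\end{align*}

\begin{prop}
\label{prop:survivors}
For every $S$ and $\alpha$ there are $C, c > 0$ such that for all $R \ge 1$ and $T \ge 0$,
$$
\lambda_S\big(B_S(R) \cap Z_S(\alpha,T)\big) \le C (R+T)^{n-1} e^{-cT}.
$$
\end{prop}

\subsection{Preliminary Estimates}

\begin{lemma}
\label{lem:lipschitz}
$\|F(\theta) - F(\theta')\|_1 \le 2n \|\theta - \theta'\|_1$ for all $\theta, \theta' \in P(S)$.
\end{lemma}

\begin{proof}
The row vector $v = F(\theta) - F(\theta')$ satisfies
$$
v = vK_\theta + F(\theta')(K_\theta - K_{\theta'}).
$$
By \eqref{eq:doeblin} and $\sum_y \theta(y)^2 \ge 1/n$, the first term has norm at most $(1 - 1/n)\|v\|_1$. Each row of $K_\theta - K_{\theta'}$ has norm at most $\|\theta \otimes \theta - \theta' \otimes \theta'\|_1 \le 2\|\theta - \theta'\|_1$, and hence so does the second term.
\end{proof}

\begin{lemma}
\label{lem:odds}
If $\theta(s) > 0$ and $\pi = F(\theta)$, then
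$$
\frac{1 - \pi(s)}{\pi(s)} \le \left( \frac{1 - \theta(s)}{\theta(s)} \right)^2 .
$$
\end{lemma}

\begin{proof}
The chain leaves $s$ with probability $(1 - \theta(s))^2$. From any other point it enters $s$ with probability at least $\theta(s)^2$. Balancing the stationary flows gives $\pi(s)(1 - \theta(s))^2 \ge (1 - \pi(s))\theta(s)^2$.
\end{proof}

We also need two descriptions of $\lambda_S$. Fix $o \in S$ and use the coordinates $\xi_y = \log(\theta(y)/\theta(o))$ for $y \ne o$. The matrix $\partial\theta(y)/\partial\xi_z = \theta(y)(1_{y=z} - \theta(z))$, with $y,z \neq o$, has determinant $\prod_{y \in S}\theta(y)$. So $\lambda_S$ is Lebesgue measure in $\xi$, and
\begin{equation}
\lambda_S(B_S(R)) \le (2R)^{n-1}. \label{eq:box}
\end{equation}

Next, for $y \in S$ let $\theta^{(y)} \in P(S \setminus \{y\})$ be $\theta$ conditioned to avoid $y$, and let $\eta = \log\big(\theta(y)/(1 - \theta(y))\big)$. If we choose $o \ne y$, then $\eta - \xi_y$ is a function of the other $\xi_z$, and these are the coordinates of $\theta^{(y)}$. Therefore
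\begin{equation}
\lambda_S(d\theta) = \lambda_{S \setminus \{y\}}(d\theta^{(y)}) \, d\eta . \label{eq:product}
\end{equation}
For a one-point space we take $\lambda_S$ to be the unit mass.

\subsection{Proof of Proposition \ref{prop:survivors}}

The idea is to follow an orbit until one of its atoms is too small to matter before time $T$, and then delete that atom. The logarithm of the required size is linear in $T$, so the region visited until then has only polynomial volume.

\begin{proof}
For $n = 1$ the set $Z_S(\alpha,T)$ is empty. Let $n \ge 2$, and assume the result for $n-1$ points and all values of $\alpha$. Put
$$
c_0 = \frac{1-\alpha}{2}, \qquad \alpha' = \frac{1+\alpha}{2}, \qquad R' = R + T\log(2n) + \log\frac{4}{1-\alpha}.
$$
Write $X = B_S(R) \cap Z_S(\alpha,T)$. Along an orbit started in $X$ we have $\sigma \ge 1-\alpha$ up to time $T$. By Proposition \ref{prop:volume}, for every Borel $Y \subset X$ and $0 \le t \le T$,
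\begin{equation}
\lambda_S(Y) \le e^{-c_0 t}\lambda_S(F^t(Y)). \label{eq:pullback}
\end{equation}

For $1 \le t \le T$, let $X_t$ be the set of points of $X$ whose orbit first leaves $B_S(R')$ at time $t$. Let $X_\infty$ be the rest of $X$. Since $F^T(X_\infty) \subset B_S(R')$, equations \eqref{eq:box} and \eqref{eq:pullback} give
\begin{equation}
\lambda_S(X_\infty) \le (2R')^{n-1}e^{-c_0T}. \label{eq:stay}
\end{equation}

Now take $\psi \in F^t(X_t)$. By \eqref{eq:doeblin} we always have $F(\theta)(y) \ge \theta(y)^2$, so $\psi \in B_S(2R')$. For some $y$ we also have $\psi(y) < e^{-R'} < \frac12$. For this $y$, the coordinate $\eta$ of $\psi$ lies in $[-2R', 0]$.

Since $\|\psi - \psi^{(y)}\|_1 = 2\psi(y)$, Lemma \ref{lem:lipschitz} shows that for $0 \le u \le T-t$,
$$
\|F^u(\psi) - F^u(\psi^{(y)})\|_1 \le 2(2n)^T e^{-R'} \le \frac{1-\alpha}{2}.
$$
As $\psi \in Z_S(\alpha, T-t)$, it follows that
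$$
\psi^{(y)} \in B_{S \setminus \{y\}}(2R') \cap Z_{S \setminus \{y\}}(\alpha', T-t).
$$
Let $C', c'$ be constants from the induction hypothesis which serve for $\alpha'$ and all $n$ spaces $S \setminus \{y\}$. Using \eqref{eq:product} and \eqref{eq:pullback}, and summing over $y$,
\begin{equation}
\lambda_S(X_t) \le e^{-c_0t} \cdot 2nR' \cdot C'(2R'+T)^{n-2}e^{-c'(T-t)}. \label{eq:leave}
\end{equation}

Add \eqref{eq:stay} to the $T$ bounds \eqref{eq:leave}. Since $R'$ is at most a constant multiple of $R+T$, the proposition follows with $c = \frac12\min(c_0,c')$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nearer}}

\begin{proof}
We may assume $n \ge 2$. The uniform law on $P(S)$ has density at most $(n-1)!$ with respect to $\lambda_S$. Each coordinate has the Beta$(1,n-1)$ law, so $\Prb(\theta \notin B_S(R)) \le n(n-1)e^{-R}$. The event $\{N > T\}$ is $\{\theta \in Z_S(\frac23,T)\}$. Proposition \ref{prop:survivors} with $R = T \ge 1$ gives
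$$
\Prb(N > T) \le n(n-1)e^{-T} + (n-1)!\,C(2T)^{n-1}e^{-cT}.
$$
After a change of constants this is the stated bound, and $N$ is almost surely finite. At time $N$ the odds against $s$ are less than $\frac12$. By Lemma \ref{lem:odds}, they are at most $2^{-2^t}$ at time $N+t$.
\end{proof}

\section{The Farther of Two Samples}
\label{sec:farther}

In this section we write $F = \pi_{2,2}$ and prove Theorem \ref{thm:farther}. When distances are distinct,
\begin{equation}
K_\theta(x,y) = \theta(y)\Big(\theta(y) + 2\theta\{z \colon d(x,z) < d(x,y)\}\Big). \label{eq:farkernel}
\end{equation}

\subsection{Construction}

Label the corners of a rectangle by $x = (x_1,x_2) \in \{\pm1\}^2$, placing corner $x$ at $(x_1, \frac32 x_2) \in \R^2$. In order of distance from $x$, the corners are
\begin{equation}
y_0 = x, \qquad y_1 = (-x_1,x_2), \qquad y_2 = (x_1,-x_2), \qquad y_3 = -x. \label{eq:order}
\end{equation}
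Add $n-4$ \textbf{inner} points close to the origin. Since $\sqrt{13}/2 < 2$, every inner point is closer to $x$ than $y_1$ is. Finally, perturb all the points slightly, so that the distances become distinct and these strict comparisons are preserved. This is the space $S$.

For $|p| < 1$, let $\theta_p$ be the measure which gives corner $x$ mass $(1 + px_1x_2)/4$.

\begin{lemma}
\label{lem:segment}
$F(\theta_p) = \theta_p$ for all $|p|<1$.
\end{lemma}

\begin{proof}
The corner $-x$ sees the list \eqref{eq:order} in reverse order. By \eqref{eq:farkernel},
$$
K_{\theta_p}(x,y) + K_{\theta_p}(-x,y) = 2\theta_p(y).
$$
Since $\theta_p(x) = \theta_p(-x)$, the measure $\theta_p$ is stationary for $K_{\theta_p}$.
\end{proof}

\subsection{Linearization}

We use affine coordinates $(p,v)$ on $P(S)$. Here $p = \sum_x x_1x_2\theta(x)$, summed over corners. The vector $v$ consists of $\sum_x x_1\theta(x)$, $\sum_x x_2\theta(x)$ and the masses of the inner points. The point $(p,0)$ is $\theta_p$. Write
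$$
F(p,v) = \big(F_1(p,v), F_2(p,v)\big).
$$

\begin{lemma}
\label{lem:spectrum}
The eigenvalues of $\partial_v F_2(0,0)$ are $\frac45$, $\frac23$, and $\frac12$ with multiplicity $n-4$.
\end{lemma}

\begin{proof}
Let $z$ be an inner point. Seen from any corner, the $\theta_0$-mass closer than $z$ is $\frac14$. By \eqref{eq:farkernel} and stationarity, $F(\theta)(z) = \theta(z)(\frac12 + o(1))$ as $\theta \to \theta_0$. So the derivative is block triangular, with block $\frac12 I$ for the inner points. It remains to consider measures on the corners.

The group $\{\pm1\}^2$ preserves the orders \eqref{eq:order}. Hence it commutes with the derivative of $F$ at $\theta_0$, and each non-trivial character $\chi$ is an eigenvector, say with eigenvalue $\mu$. Put $\chi_l = \chi(x)\chi(y_l)$, which does not depend on $x$, and $S_l = (\chi_0 + \cdots + \chi_{l-1})/4$. For $\theta = \theta_0 + \epsilon\chi/4$ we have
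$$
K_\theta(x,y_l) = q_{l+1}^2 - q_l^2, \qquad \text{where } q_l = \frac l4 + \epsilon\chi(x)S_l .
$$
Integrate $\chi$ against both sides of $F(\theta) = F(\theta)K_\theta$ and compare terms of order $\epsilon$. This gives
$$
\mu = \mu\sum_{l=0}^3 \frac{2l+1}{16}\chi_l + \sum_{l=1}^3 \frac l2 S_l(\chi_{l-1} - \chi_l).
$$
For $\chi = x_1$ we have $(\chi_l) = (1,-1,1,-1)$, and the equation reads $\mu = -\mu/4 + 1$. For $\chi = x_2$ we have $(\chi_l) = (1,1,-1,-1)$, and it reads $\mu = -\mu/2 + 1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:farther}}

\begin{proof}
By Lemma \ref{lem:spectrum} we can choose a norm in which $\partial_vF_2(0,0)$ has operator norm less than $\frac{9}{10}$. The map $F$ is smooth, and $F(p,0) = (p,0)$ by Lemma \ref{lem:segment}. So there are $0 < r < 1$ and $C \ge 1$ such that
$$
\|F_2(p,v)\| \le \tfrac{9}{10}\|v\|, \qquad |F_1(p,v) - p| \le C\|v\|
$$
at every point of $P(S)$ with $|p| \le r$ and $\|v\| \le r$.

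Start from any $\theta \in P^{\circ}(S)$ with $|p| < r/2$ and $\|v\| < r/(20C)$. These measures form a non-empty open set. By induction the orbit stays in the region above, its $v$ coordinate tends to zero geometrically, and the total movement of its $p$ coordinate is at most $10C\|v\| < r/2$. It therefore converges to some $\theta_{p'}$ with $|p'| < 1$, which has four atoms.
\end{proof}

\section{Stable Fixed Points}
\label{sec:stable}

We now prove Theorem \ref{thm:stable}. Write
$$
h = \min(j, k+1-j), \qquad \beta = \frac{h}{k+1} \le \frac12 .
$$
When $h$ is large, the chain nearly always jumps to the point at a prescribed quantile of distance. We arrange for these jumps to form a single cycle. The stationary law is then almost uniform, and hardly depends on $\theta$. The precise statement is as follows.

\begin{prop}
\label{prop:contraction}
If $h$ exceeds an absolute constant, there is a metric with distinct distances on $S = \Z/m\Z$, for some $m \ge 7$, such that $\pi_{j,k}$ maps
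$$
Q = \Big\{ \theta \in P(S) \colon \|m\theta - \one\|_\infty \le \tfrac{1}{264} \Big\}
$$
into its relative interior and is $\frac12$-Lipschitz on $Q$ in the supremum norm.
\end{prop}

Theorem \ref{thm:stable} follows from this by the contraction principle. The length $m$ of the cycle is of order $1/\beta$, which is unbounded for fixed $h$. To get a threshold independent of $k$, we make sure that the exceptional jumps of the chain are usually short.

\subsection{Construction}

\begin{lemma}
\label{lem:choosem}
There is an odd integer $m$ such that $3 < m\beta < 33$ and $m\beta$ is at distance at least $\frac14$ from every integer.
\end{lemma}

\begin{proof}
If $\beta \le \frac14$, the odd multiples of $\beta$ are spaced at most $\frac12$ apart, so one lies in $[\frac{13}4, \frac{15}4]$.

Otherwise put $\delta = \frac12 - \beta \in [0,\frac14)$. Since $m\beta = m/2 - m\delta$, it suffices to find an odd $m \in [13,65]$ with $m\delta$ within $\frac14$ of an integer. If $\delta \le \frac1{52}$, take $m = 13$. If not, the numbers $13\delta, 15\delta, \ldots, 65\delta$ span an interval of length greater than $1$ in steps less than $\frac12$, so one of them works.
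\end{proof}

Fix such an $m$ and let $i = \lfloor m\beta \rfloor$. Then $3 \le i \le 32$ and $m \ge 2i+1 \ge i+4$. We write $|y-x|$ for the cyclic distance on $S = \Z/m\Z$, and call it the \textbf{offset} of the pair $\{x,y\}$.

Every linear order on the pairs is the order of the distances of some metric, since any values in $(1,2)$ satisfy the triangle inequality. So we only need to specify an order.

\begin{lemma}
\label{lem:order}
For $2 \le r \le m-3$ there is a linear order on the pairs with the following properties. For every $x$, among the points other than $x$:
\begin{enumerate}
\item the $r$-th closest to $x$ is $x+1$;
\item the $l$-th closest to $x$ has offset at most $\max(l,r)$ from $x$, for every $l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b = \lfloor (r-1)/2 \rfloor$, and start from the $2b$-regular graph formed by all pairs with offsets $2, \ldots, b+1$. If $r$ is odd, delete one edge. If $r$ is even, add one edge of offset $b+2 \le (m-1)/2$. In the resulting graph $\mathcal G$ all degrees are $r-2$ or $r-1$, both values occur, and all offsets lie between $2$ and $r$.

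Next consider the cycle edges $f_x = \{x,x+1\}$. Require $f_{x-1} < f_x$ if $x$ has degree $r-2$ in $\mathcal G$, and $f_{x-1} > f_x$ otherwise. Both kinds of requirement occur, so they contain no directed cycle and extend to a linear order on the $f_x$.

Now put the edges of $\mathcal G$ first, the cycle edges next, and all remaining pairs last, in order of increasing offset. Any choices left open are arbitrary. Exactly $r-1$ pairs containing $x$ precede $f_x$, which proves (1). If $|y-x| = t > r$, then $\{x,y\}$ is preceded by all $2(t-1)$ pairs containing $x$ of smaller offset. So the rank of $y$ is at least $t$, which proves (2).
\end{proof}

If $j = h$, use this order with $r = i$, and for each $x$ list all points of $S$ as $y_0(x), \ldots, y_{m-1}(x)$ from closest to farthest. If $j \ne h$, use the reverse of the order with $r = i+1$, and list the points from farthest to closest. In both cases
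\begin{equation}
y_i(x) = x+1, \qquad |y_l(x) - x| \le l + 33, \label{eq:list}
\end{equation}
and from $x$ the chain jumps to the $h$-th of its $k$ samples in the order of this list.

\subsection{The Kernel}

Let $g$ be the density of the $h$-th smallest of $k$ independent uniform variables on $[0,1]$. Put $\gamma(t) = g(t/m)/m$ and $\Gamma(t) = \int_0^t\gamma$. Generating the samples from uniform variables by the quantile transform, we get
\begin{equation}
K_\theta(x,y_l(x)) = \Gamma(t_{l+1}) - \Gamma(t_l), \qquad t_l = t_l(x,\theta) = m\sum_{l' < l}\theta(y_{l'}(x)). \label{eq:quantile}
\end{equation}

\begin{lemma}
\label{lem:beta}
There are numbers $\epsilon_h$, depending only on $h \ge 67$ and tending to zero as $h \to \infty$, such that $\gamma(t) \le \epsilon_h e^{-t}$ whenever $t \in [0,m]$ and $|t - m\beta| \ge \frac18$.
\end{lemma}

\begin{proof}
Write $t = m\beta v$, so that $|v-1| \ge \frac1{264}$. The density $g(u)$ is proportional to $u^{h-1}(1-u)^{k-h}$. The number $b = (k-h)\beta/(1-\beta)$ lies in $[h-1,h]$, so
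$$
\frac{g(\beta v)}{g(\beta)} = v^{h-1}\Big(1 - \frac{\beta(v-1)}{1-\beta}\Big)^{k-h} \le v^{h-1}e^{-b(v-1)} \le e\,(ve^{1-v})^{h-1}.
$$
Also $g(\beta) = (h/\beta)\Prb(\Bin(k,\beta) = h) \le h/\beta$, and $m\beta > e$. Therefore
$$
\gamma(t) \le h\,(ve^{1-v})^{h-1}.
$$
On our range of $v$ we have $ve^{1-v} \le \rho$ for an absolute constant $\rho < 1$. We also have $ve^{1-v} \le 2e^{-v/2} \le 2e^{-t/66}$. Use the second bound for $66$ of the factors and the first for the others, and take $\epsilon_h = 2^{66}h\rho^{h-67}$.
\end{proof}

Call a matrix $E$ \textbf{$\eta$-local} if its rows can be written as
$$
E(x,\cdot) = \sum_{l=1}^{m-1} e_l(x)\big(\delta_{y_{l-1}(x)} - \delta_{y_l(x)}\big), \qquad |e_l(x)| \le \eta\, l\, e^{-l/2}.
$$
Let $U$ be the transition matrix of the shift $x \mapsto x+1$, and put $E_\theta = K_\theta - U$.

\begin{lemma}
\label{lem:local}
For $\theta,\theta' \in Q$, the matrix $E_\theta$ is $(e^{16}\epsilon_h)$-local, and $E_\theta - E_{\theta'}$ is $(\epsilon_h m\|\theta - \theta'\|_\infty)$-local.
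\end{lemma}

\begin{proof}
By \eqref{eq:list} and \eqref{eq:quantile}, $E_\theta$ has the required form with
$$
e_l(x) = \Gamma(t_l) - 1_{l > i}.
$$
On $Q$ we have $|t_l - l| \le l/264$, and in particular $t_l \ge l/2$. Since $i+1 \le 33$, the choice of $m$ gives
$$
t_l \le m\beta - \tfrac18 \ \text{ for } l \le i, \qquad t_l \ge m\beta + \tfrac18 \ \text{ for } l > i.
$$
Lemma \ref{lem:beta} now gives $|e_l(x)| \le \epsilon_h$ for $l \le i \le 32$, and $|e_l(x)| \le \epsilon_he^{-l/2}$ for $l > i$. This proves the first claim.

For the second, $t_l(x,\theta)$ and $t_l(x,\theta')$ differ by at most $lm\|\theta - \theta'\|_\infty$. They lie on the same side of $m\beta$, so $\gamma \le \epsilon_he^{-l/2}$ between them.
\end{proof}

\subsection{Proof of Proposition \ref{prop:contraction}}

All vectors below are row vectors, and $\|\cdot\|$ is the supremum norm. Let $\mathcal T$ be the inverse on $H$ of the difference operator $v \mapsto v(I-U)$. Its norm grows with $m$, but its effect on local matrices does not.

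\begin{lemma}
\label{lem:inverse}
There is an absolute constant $\Lambda$ such that $\|\mathcal T(wE)\| \le \Lambda\eta\|w\|$ for every $\eta$-local matrix $E$ and every $w \in \R^S$.
\end{lemma}

\begin{proof}
We have $(v(I-U))(y) = v(y) - v(y-1)$. So $\delta_y - \delta_x = v(I-U)$, where $v$ is plus or minus the indicator of an arc lying within offset $|y-x|$ of $x$. By \eqref{eq:list}, it follows that
$$
\delta_{y_{l-1}(x)} - \delta_{y_l(x)} = v_{x,l}(I-U),
$$
where $\|v_{x,l}\| \le 2$ and $v_{x,l}$ is supported within offset $l+33$ of $x$.

Thus $wE = v(I-U)$ with $v = \sum_{x,l} w(x)e_l(x)v_{x,l}$. For each $l$, a given point belongs to the support of $v_{x,l}$ for at most $2l+67$ values of $x$. Hence
$$
\|v\| \le 2\eta\|w\|\sum_{l \ge 1}(2l+67)\,l\,e^{-l/2}.
$$
We obtain $\mathcal T(wE)$ by subtracting the mean of $v$, which at most doubles the norm.
\end{proof}

We can now prove Proposition \ref{prop:contraction}, and with it Theorem \ref{thm:stable}.

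\begin{proof}
Put $\kappa = e^{16}\Lambda\epsilon_h$. Once $h$ exceeds an absolute constant, $\kappa \le \frac1{1000}$. For $\theta \in Q$ let $w = m\,\pi_{j,k}(\theta)$. Stationarity says that $w(I-U) = wE_\theta$, so
$$
w - \one = \mathcal T(wE_\theta).
$$
Lemmas \ref{lem:local} and \ref{lem:inverse} give $\|w - \one\| \le \kappa(1 + \|w - \one\|)$, and so $\|w - \one\| \le \frac1{999}$. Thus $Q$ is mapped into its relative interior.

Let $w'$ be defined in the same way from $\theta' \in Q$. Then
$$
w - w' = \mathcal T\big((w - w')E_\theta\big) + \mathcal T\big(w'(E_\theta - E_{\theta'})\big).
$$
Since $\|w'\| \le 2$, the same two lemmas give
$$
\|w - w'\| \le \kappa\|w - w'\| + 2\kappa m\|\theta - \theta'\|.
$$
The Lipschitz constant of $\pi_{j,k}$ on $Q$ is therefore at most $2\kappa/(1-\kappa) < \frac12$.
\end{proof}

\section{Further Directions}
\label{sec:open}

The conjecture is false as stated, and for $k=2$ we have decided it for each $j$. We have not determined all pairs $(j,k)$ for which it holds.

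\subsection{The Remaining Pairs}

For $k \ge 3$ our results say nothing about $j < J$ or $j > k-J$, and we have made no attempt to optimize $J$. The proof of Theorem \ref{thm:nearer} relies on the antisymmetric matrix in \eqref{eq:volterra}, which is special to two samples.

\begin{open}
For which $(j,k)$ does the conjecture hold? In particular, does it hold for $(1,k)$ and $(k,k)$ when $k \ge 3$?
\end{open}

\subsection{Dependence on the Number of Points}

The constants in Proposition \ref{prop:survivors} get worse at each step of the induction, although the expansion in Proposition \ref{prop:volume} does not depend on $n$.

\begin{open}
Is the mean of the time $N$ in Theorem \ref{thm:nearer} bounded by a polynomial in $n$, uniformly over $n$-point metric spaces?
\end{open}

\end{document}
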